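\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{{\huge \bf Asymmetric covering codes\\ from Hamming syndromes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^+(n,R)$ be the least number of binary vectors of length $n$
from which all others can be reached by turning at most $R$ 1's
into 0's. Cooper, Ellis and Kahng proved by a probabilistic
argument that $K^+(n,R)\in\Theta(2^n/n^R)$ for constant $R$. We
give a short deterministic proof. It rests on the fact that the
Hamming syndrome points at a 0 for exactly half of all vectors, and
its only computation is a geometric series. The codes obtained are
explicit, have size at most $(24R/n)^R\,2^n$ for all $n,R\geq1$,
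and allow a covering codeword to be found in polynomial time.
\end{abstract}

\section{Introduction}

How few binary vectors of length $n$ can we keep, if every other
vector is to be reached from one of them by erasing at most $R$
1's? When bits may change in both directions, this is the subject
of covering codes \cite{CHLL97}, and the order of magnitude is easy
to find. The syndrome of a vector names one bit whose change puts
the vector in the Hamming code \cite{H50}, and direct sums take
care of larger radii. When only one direction is allowed, the
syndrome may name a bit that we cannot change. We show that it is
enough, in that event, to try again on another block of
coordinates.

Let $Q_n=\mathbb{F}_2^n$, and write $\hat0$ and $\hat1$ for the
all-0 and all-1 vectors. A vector $c$ \emph{$R$-covers} a vector
$x$ if $c$ arises from $x$ by changing at most $R$ 0's to 1's. A
set $\C\subseteq Q_n$ is an \emph{$(n,R)^+$-code} if each vector of
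$Q_n$ is $R$-covered by a member of $\C$, and $K^+(n,R)$ is the
least size of such a set.\footnote{The definition in \cite{CEK02}
also asks that the code not be an $(n,R-1)^+$-code. For
$1\leq R\leq n$ a smallest $(n,R)^+$-code has this property
automatically, by the following contraction argument from that
paper. Suppose it were an $(n,R-1)^+$-code. A codeword that
$(R-1)$-covers $\hat0$ has a 0 in some position $i$. The codewords
with a 1 in position $i$ then form a smaller $(n,R)^+$-code, since
any vector can be covered by first setting its $i$th bit to 1 and
then $(R-1)$-covering the result.}

The \emph{density} of $X\subseteq Q_n$ is $|X|/2^n$. The
\emph{direct sum} $X\oplus Y$ consists of all concatenations of a
vector of $X$ with a vector of $Y$. Densities multiply under direct
sums. Since the two parts of a vector can be covered separately,
the direct sum of an $(n_1,R_1)^+$-code and an $(n_2,R_2)^+$-code
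is an $(n_1+n_2,R_1+R_2)^+$-code.

These codes were introduced by Cooper, Ellis and Kahng
\cite{CEK02}, whose main theorem is that
$K^+(n,R)\in\Theta(2^n/n^R)$ for fixed $R$. They choose a partial
cover at random, with probabilities depending on the weight, and
control its size by estimating a sum of reciprocal ball sizes. They
then repair it by a ``semi-direct sum'' with a code found by
induction. Related combinations of random choice and recursion have
been used for symmetric codes \cite{KSV03}, for insertions and
deletions \cite{LRSY21}, and for Tur\'an systems \cite{P25}. The
simplest earlier proof we know of is due to Gao, Kuang, Pikhurko
and Wang \cite[Sections 2, 3 and 5]{GKPW26}. They construct Tur\'an
systems without recursion, by comparing subsets of the initial and
final halves of a set in a random total order. They then place one
such system on each level of the cube and add up the sizes with a
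binomial estimate.

The proof below needs no random choice, no induction, no division
of the cube into levels and no binomial estimate. Some of its
ingredients are old. Reduction to radius one by direct sums is
standard for symmetric codes. Handing the uncovered vectors on to
the remaining coordinates is the idea of the semi-direct sum, and
our code can be read as an iterated sum of that kind. Checksums
were used for Tur\'an systems in \cite{FR85}, with the loss of a
logarithmic factor, and partial covers defined by syndromes are
repaired in the symmetric setting in \cite{L26}. What we add is the
observation that complementation makes the Hamming code cover half
of the cube in the permitted direction, and that one half suffices.
The price is a larger constant than that of \cite{GKPW26}.

Section \ref{sec:asymptotics} contains the whole proof, and relies
on no outside result. Section \ref{sec:computable} notes that the
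codes answer a question of \cite{CEK02} about efficient
computation, and Section \ref{sec:conclusion} discusses the
constants.

\section{Asymptotic bounds}\label{sec:asymptotics}

The lower bound is the usual sphere-covering count.

\begin{prop}\label{prop:lower}
For $n\geq1$ and $R\geq0$, we have $K^+(n,R)\geq 2^n/(n+1)^R$.
\end{prop}

\begin{proof}
Each vector $R$-covered by $c$ is reached from $c$ in $R$ steps,
where a step changes one of the $n$ bits or does nothing. So a
codeword covers at most $(n+1)^R$ vectors.
\end{proof}

\subsection{Codes of radius one}

Let $m=2^k$ with $k\geq2$, and label the $m$ positions of a vector
$x\in Q_m$ by the elements of $\mathbb{F}_2^k$. The
\emph{syndrome} of $x$ is
$$
s(x)=\sum_{i\,:\,x_i=1} i\ \in\ \mathbb{F}_2^k,
$$
which is itself the label of a position. Call $x$ \emph{stuck} if
it has a 1 in position $s(x)$.

\begin{lemma}\label{lem:half}
In $Q_m$, the vectors of syndrome $0$ have density $1/m$, and the
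stuck vectors have density $1/2$. Every vector that is not stuck is
$1$-covered by a vector of syndrome $0$.
\end{lemma}

\begin{proof}
The map $s$ is linear and onto, so its kernel has density $1/m$.
Each of the $k$ coordinates equals 1 in an even number of labels,
namely $m/2$, so $s(\hat1)=0$. Hence $x$ and its complement
$x+\hat1$ have the same syndrome, and exactly one of the two is
stuck. Finally, if $x$ is not stuck, changing the 0 in position
$s(x)$ to a 1 gives a vector of syndrome $s(x)+s(x)=0$.
\end{proof}

We now apply the lemma to one block after another. The blocks must
shrink in order to fit, and halving the length of a block doubles
the density of syndrome $0$. We therefore use each length twice,
so that only a quarter of the vectors pass on to the next length.

\begin{prop}\label{prop:one}
For $q=2^k$ with $k\geq2$, there is a $(4q,1)^+$-code of density
less than $3/q$.
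\end{prop}

\begin{proof}
Cut the first $4q-8$ positions into consecutive blocks of lengths
$$
q,\ q,\ \frac q2,\ \frac q2,\ \ldots,\ 4,\ 4,
$$
and ignore the last eight. Let $\C$ consist of the vectors in which
\begin{enumerate}
\item[(a)] some block has syndrome $0$ and all earlier blocks are
stuck, or
\item[(b)] all blocks are stuck.
\end{enumerate}
A vector that does not satisfy (b) has a first block that is not
stuck. By Lemma \ref{lem:half}, changing one 0 of that block to a 1
gives a vector satisfying (a). Thus $\C$ is a $(4q,1)^+$-code.

Conditions on different blocks have densities that multiply. For
$0\leq i\leq k-2$, the two blocks of length $q/2^i$ are preceded by
$2i$ and $2i+1$ blocks, and there are $2k-2$ blocks in all. By
Lemma \ref{lem:half}, the density of $\C$ is therefore at most
\[
\sum_{i=0}^{k-2}\left(\frac1{2^{2i}}+\frac1{2^{2i+1}}\right)
\frac{2^i}{q}+\frac1{2^{2k-2}}
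=\left(\frac3q-\frac6{q^2}\right)+\frac4{q^2}<\frac3q. \qedhere
\]
\end{proof}

\subsection{Order of magnitude for constant radius}

A single direct sum extends this to all lengths and radii.

\begin{cor}\label{cor:upper}
For all $n,R\geq1$, we have $K^+(n,R)\leq(24R/n)^R\,2^n$.
\end{cor}

\begin{proof}
If $n\leq24R$, take the whole cube. Otherwise let $q$ be the
largest power of 2 with $4qR\leq n$, so that $q\geq4$ and
$q>n/(8R)$. The direct sum of $R$ copies of the code of Proposition
\ref{prop:one} and the whole cube $Q_{n-4qR}$ is an $(n,R)^+$-code
of density less than $(3/q)^R<(24R/n)^R$.
\end{proof}

Since $K^+(n,0)=2^n$, Proposition \ref{prop:lower} and Corollary
\ref{cor:upper} together prove the theorem of Cooper, Ellis and
Kahng.

\begin{theorem}\label{thm:main}
For every fixed $R\geq0$, we have $K^+(n,R)\in\Theta(2^n/n^R)$.
\end{theorem}

\section{Computable asymmetric codes}\label{sec:computable}

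The last section of \cite{CEK02} asks whether codes within a
constant factor of optimal can be computed in time polynomial in
$n$. Such codes have exponentially many members, so we read the
question as one about recognizing codewords and finding them. The
derandomization in \cite[Theorem 1.2]{GKPW26} is stated for sets of
a fixed size as $n$ grows, while most of the cube consists of sets
of size near $n/2$. The codes above give a positive answer
directly.

\begin{cor}
For the $(n,R)^+$-codes of Corollary \ref{cor:upper}, one can
decide whether a given vector is a codeword, and find a codeword
that $R$-covers it, in time polynomial in $n$.
\end{cor}

\begin{proof}
There is nothing to do if the code is the whole cube. Otherwise,
the syndromes of all blocks are found with at most $n$ additions of
labels of at most $\log_2n$ bits. To decide membership, check that
(a) or (b) holds in each of the $R$ parts of length $4q$. To find a
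covering codeword, take in each part the first block that is not
stuck, if there is one, and put a 1 in the position named by its
syndrome.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Corollary \ref{cor:upper} does not require $R$ to be constant. If
the count in Proposition \ref{prop:lower} is replaced by the
standard estimate $\sum_{j\leq R}\binom nj\leq(en/R)^R$, we obtain
$$
\left(\frac{R}{en}\right)^R\leq\frac{K^+(n,R)}{2^n}
\leq\left(\frac{24R}{n}\right)^R
\qquad\mbox{for all } 1\leq R\leq n.
$$
Thus our bound has the right form in both parameters, up to the
value of the number 24.

The best constant is another matter, already for radius one, where
the problem was singled out by Ellis \cite{E04}. The ratio
$nK^+(n,1)/2^n$ is at least $2-o(1)$ by \cite{CEK02} and at most
$8+o(1)$ by \cite{GKPW26}. Our codes give 12 when $n$ is a power of
2, and 24 in general. Does the ratio converge, and if so, is its
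limit 2? Can explicit codes attain the limit?

\end{document}
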